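\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\eH}{H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\Ex}{\mathbb{E}}

\title{A short proof of the edge theorem\\ for the asymptotic spectrum of tensors}
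\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strassen's asymptotic spectrum governs the restrictions between large powers of
tensors. Alman, Li and Pratt (2026) determined an edge of this spectrum over every
field. They proved that the upper support functionals $\zeta^{(\rho,1-\rho,0)}$ are
spectral points, that they measure the best matrix multiplication obtainable from the
powers of a tensor, and that no other spectral point agrees with matrix rank on the
first two modes.

We give a short, self-contained proof of the whole theorem. We write the
Harder--Narasimhan formula for these functionals as an integral of weighted cover
numbers, after which the axioms of a spectral point can be checked directly. We then
extract matrix multiplication from a semistable tensor by choosing slices greedily and
$0/1$ vectors at random. The argument is the same over every field. It does not use
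Strassen duality, star-convexity, basis shifting, network flows or field extensions.
\end{abstract}

\section{Introduction}

Fix a field $\F$. A \emph{tensor} is an element of the tensor product of three
finite-dimensional $\F$-spaces, called its \emph{modes}. We write $S\le T$, and call
$S$ a \emph{restriction} of $T$, when $S$ is obtained by applying a linear map to each
mode of $T$. The complexity of matrix multiplication is a question about this
preorder: it asks which diagonal tensors restrict to
\[
  \ang{E,H,L}=\sum_{i=1}^E\sum_{j=1}^H\sum_{k=1}^L x_{ij}y_{jk}z_{ki}.
\]

\paragraph{Asymptotic spectrum.}
A (universal) \emph{spectral point} is a nonnegative real function $\phi$ on tensors
that is monotone under $\le$, additive under $\oplus$, multiplicative under $\otimes$,
and equal to $1$ on $\ang{1,1,1}$. Strassen's duality theorem \cite{Str88} says that
the set $\calX$ of spectral points decides all asymptotic restrictions between tensor
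powers. Its proof does not exhibit these points.

\paragraph{Support functionals.}
As explicit candidates, Strassen \cite{Str91} attached to each probability vector
$\theta=(\theta_1,\theta_2,\theta_3)$ the \emph{upper support functional}
\begin{equation}\label{eq:supp}
  \zeta^\theta(T)=\min_{\text{bases}}\ \max_{P}\
  2^{\theta_1\eH(P_1)+\theta_2\eH(P_2)+\theta_3\eH(P_3)}.
\end{equation}
Here $P$ runs over distributions on the support of $T$ in the chosen bases,
$P_1,P_2,P_3$ are its marginals, and $\eH$ is entropy in bits. Over $\mathbb C$,
Sakabe, Do\u{g}an and Walter \cite{SDW26} identified $\zeta^\theta$ with the quantum
functional of Christandl, Vrana and Zuiddam \cite{CVZ23}, which is a spectral point.

\paragraph{The edge theorem.}
Alman, Li and Pratt \cite{ALP26} treated arbitrary fields when $\theta$ has a zero
coordinate, and showed that these functionals are the only spectral points with their
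values on matrix multiplication. Their proof obtains a spectral point from Strassen's
star-convexity theorem and then bounds it from both sides. The lower bound refines the
basis shifting theorem of Wigderson and Zuiddam \cite{WZ26}. Since that step needs an
infinite field, they must also carry semistability up to a field extension and
asymptotic restrictions back down.

\subsection{Our results}

We give a simpler proof of the following four statements, all due to \cite{ALP26}. In
each of them $\F$ is arbitrary, $\rho\in[0,1]$ and $\theta=(\rho,1-\rho,0)$. Permuting
the modes gives the other two edges.

\begin{theorem}[see Corollary~\ref{cor:formula}]\label{thm:A}
The functional $\zeta^\theta$ is a spectral point, and
$\zeta^\theta(\ang{E,H,L})=E^\rho HL^{1-\rho}$.
\end{theorem}

\begin{theorem}[see Corollary~\ref{cor:formula}]\label{thm:B}
Let $(n_u,m_u)$ run over the dimensions of the Harder--Narasimhan (HN) subquotients of
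$T$, omitting those with $n_um_u=0$. Then
$\zeta^\theta(T)=\sum_u n_u^\rho m_u^{1-\rho}$. Bases adapted to the HN filtration
attain the minimum in \eqref{eq:supp} for all $\rho$ at once.
\end{theorem}

\begin{theorem}[see Corollary~\ref{cor:unique}]\label{thm:C}
Every nonzero tensor $T$ satisfies
\[
  \zeta^\theta(T)=\sup\bigl\{(E^\rho HL^{1-\rho})^{1/N}:
  T^{\otimes N}\ge\ang{E,H,L}\bigr\}.
\]
\end{theorem}

\begin{theorem}[see Corollary~\ref{cor:unique}]\label{thm:D}
Every $\phi\in\calX$ with $\phi(\ang{1,n,1})=n$ for some $n\ge2$ equals
$\zeta^{(\rho,1-\rho,0)}$ for some $\rho\in[0,1]$.
\end{theorem}

Their formula for asymptotic commutative rank also follows
(Corollary~\ref{cor:acr}). We do not revisit their separate results on algorithms,
abstract semirings or tensors with more modes.

\paragraph{What becomes simpler.}
Apart from textbook facts about linear algebra, entropy and probability, everything
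we use is proved below. The two proofs differ as follows.

\begin{center}\small
\begin{tabular}{@{}p{0.24\textwidth}p{0.39\textwidth}p{0.30\textwidth}@{}}
\toprule
Step & In \cite{ALP26} & Here\\
\midrule
Finding a spectral point & star-convexity, which rests on Strassen duality
  & one integral (Theorem~\ref{thm:Z})\\[3pt]
The entropy maximum & optimality conditions, max-flow min-cut, balanced supports
  & only an upper bound is needed (Proposition~\ref{prop:upper})\\[3pt]
Compression & basis shifting in Zariski-generic bases
  & greedy slices, random vectors (Theorem~\ref{thm:compress})\\[3pt]
Finite fields & base change of semistability, descent of asymptotic restriction
  & no separate argument\\[3pt]
Commutative rank & minimization theorem for preordered semirings
  & law of large numbers\\
\bottomrule
\end{tabular}
\end{center}

We keep several ideas from \cite{ALP26}: the use of the HN filtration and its product
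rule, the upper bound by types, the selection of one subquotient of a tensor power,
and the appeal to Sch\"onhage's identity. Our contribution is the route through
Sections~\ref{sec:covers} and~\ref{sec:compress}.

\paragraph{Related work.}
Two later papers overlap with parts of the argument. Luo, Song and Zeng \cite{LSZ26}
develop the HN filtration of a matrix space by the elementary arguments that we use in
Section~\ref{sec:slopes}. They compute the asymptotic maximum rank of symmetric matrix
spaces over infinite fields, and they use the case $\rho=1/2$ of the scalar identity
\eqref{eq:scalar} to compare an HN polygon with a convex curve. Diao \cite{Dia26}
reproves the formula of Theorem~\ref{thm:B}, and our application of Gibbs' inequality
appears there as Lemma~2. Combined with \cite{Str91} and the product rule, that
formula also yields Theorem~\ref{thm:A}, though it does not supply the restrictions
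needed for Theorem~\ref{thm:C}.

Vrana and Zuiddam \cite{VZ26} give a new proof of star-convexity. Barez \cite{Bar26},
whose work we know only through the summary in \cite{Dia26}, relates the upper support
functionals over an algebraic closure to weighted asymptotic slice rank. We know of no
earlier proof of Theorems~\ref{thm:C} and~\ref{thm:D} other than the original one.

\subsection{Technical overview}

\paragraph{Constructing the spectral point.}
View $T$ as a space of matrices. Its HN filtration makes these matrices block
triangular, with semistable diagonal blocks of formats $(n_u,m_u)$. We take
$Z_\rho(T)=\sum_u n_u^\rho m_u^{1-\rho}$ as a definition. It is additive and
multiplicative because such triangular forms can be added and multiplied.
Monotonicity is less apparent, since a restriction may change the filtration
completely. However, $\sum_u\min(n_u,tm_u)$ is the least cost of covering the matrices
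by columns of price $1$ and rows of price $t$, and a restriction cannot raise this
cost. Integrating over $t$ gives $Z_\rho$. Thus $Z_\rho\in\calX$.

\paragraph{Identifying it.}
Let $\phi$ be any spectral point that agrees with $Z_\rho$ on matrix multiplication.
Counting types gives $\phi\le\zeta^\theta$, and Gibbs' inequality gives
$\zeta^\theta\le Z_\rho$. The choice $\phi=Z_\rho$ already proves
Theorems~\ref{thm:A} and~\ref{thm:B}.

\paragraph{Extracting matrix multiplication.}
For the other two theorems we show that a semistable tensor of format $(n,m)$, with
$n\le m$, restricts to $\ang{1,\Omega(n),\Omega(m/n)}$. We pick about $m/(2n)$ slices,
each of rank $\Omega(n)$ modulo the images of the earlier ones. A random subspace of
dimension $\Omega(n)$ avoids each of the resulting kernels with constant probability.
We simply discard the slices for which it fails, so no generic choice, and hence no
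large field, is required. Tensor powers remove the constant losses.

\section{Preliminaries}

The \emph{type} of a sequence in $\{1,\dots,n\}^N$ is its empirical distribution.
There are at most $(N+1)^n$ types, and at most $2^{N\eH(P)}$ sequences have type $P$.
Gibbs' inequality states that $\eH(P)\le\sum_iP(i)\log_2(1/q(i))$ for all
distributions $P,q$ on a finite set. See \cite{CT06} for these facts.

\subsection{Tensors}

From now on we write the first mode as a dual space, so that
$T\in U^*\otimes V\otimes W$. The \emph{format} of $T$ is $(\dim U,\dim V)$. Applying
a linear form to the third mode gives a linear map $U\to V$, called a \emph{slice} of
$T$. The slices form a vector space. For a subspace $X\subseteq U$, let $T(X)$ be the
sum of the spaces $A(X)$ over all slices $A$.

If $S\le T$, then there are fixed linear maps $B,C$ such that every slice of $S$ is
$BAC$ for a slice $A$ of $T$. The slices of $S\otimes T$ are spanned by the tensor
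products of a slice of $S$ with a slice of $T$. An ordinary sum $S+T$ is a restriction
of $S\oplus T$, so spectral points satisfy $\phi(S+T)\le\phi(S)+\phi(T)$.

Call $T$ \emph{concise} if its slices have zero common kernel and $T(U)=V$. Dividing
$U$ by the common kernel and replacing $V$ by $T(U)$ turns any $T$ into a concise
tensor $T^\circ$. In suitable bases $T$ is $T^\circ$ padded with zeros, so
$T\le T^\circ\le T$. All functionals below take the value $0$ on zero tensors.

\subsection{Matrix multiplication}

Two observations are immediate from the definition of $\ang{E,H,L}$. First, every
tensor of format $(n,m)$ is a restriction of $\ang{n,1,m}$, whose slices are all the
maps $\F^n\to\F^m$. Second, $T\ge\ang{1,h,p}$ whenever there are vectors
$x_1,\dots,x_h\in U$ and slices $A_1,\dots,A_p$ such that the $hp$ vectors $A_lx_j$
are linearly independent.

\begin{lemma}[\cite{Str88}]\label{lem:exponents}
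Each $\phi\in\calX$ has nonnegative \emph{exponents} $(\gamma_1,\gamma_2,\gamma_3)$
such that $\phi(\ang{E,H,L})=E^{\gamma_1}H^{\gamma_2}L^{\gamma_3}$ for all $E,H,L$.
\end{lemma}
\begin{proof}
The function $f(a)=\phi(\ang{a,1,1})$ is nondecreasing, with $f(1)=1$ and
$f(ab)=f(a)f(b)$. If $2^k\le a^N<2^{k+1}$, then $f(2)^k\le f(a)^N\le f(2)^{k+1}$.
Letting $N\to\infty$ gives $f(a)=a^{\log_2f(2)}$. Argue likewise in the other two
positions, and use
$\ang{E,H,L}\cong\ang{E,1,1}\otimes\ang{1,H,1}\otimes\ang{1,1,L}$.
\end{proof}

\section{Matrix spaces and their slopes}\label{sec:slopes}

The material in this section is known; compare \cite[\S5]{ALP26} and
\cite[\S\S3--4]{LSZ26}.

\subsection{Expansion}

A tensor $T$ is \emph{$\mu$-expanding} if $\dim T(X)\ge\mu\dim X$ for every subspace
$X\subseteq U$. A tensor of format $(n,m)$, with $n,m\ge1$, is \emph{semistable} if it
is $(m/n)$-expanding.

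Suppose that $U=\bigoplus_uU_u$ and $V=\bigoplus_uV_u$, with $u$ in a finite totally
ordered set. Write $U_{\le u}$, $U_{<u}$ and $V_{\le u}$ for the partial sums. We call
$T$ \emph{block triangular} if $T(U_u)\subseteq V_{\le u}$ for all $u$. Its
\emph{diagonal block} $T_u\le T$ is obtained by restricting every slice to $U_u$ and
projecting to $V_u$. The third mode is not split.

\begin{lemma}\label{lem:leading}
Let $T$ be block triangular. For every subspace $X\subseteq U$ there are subspaces
$X_u\subseteq U_u$ with
\[
  \dim X=\sum_u\dim X_u,\qquad \dim T(X)\ge\sum_u\dim T_u(X_u).
\]
In particular, if every $T_u$ is $\mu$-expanding, then so is $T$.
\end{lemma}
\begin{proof}
Let $X_u$ be the projection of $X\cap U_{\le u}$ to $U_u$. The kernel of this
projection is $X\cap U_{<u}$, so the dimensions of the $X_u$ sum to $\dim X$. Define
$Y_u\subseteq V_u$ from $Y=T(X)$ in the same way. For $x\in X\cap U_{\le u}$ and a
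slice $A$, the vector $Ax$ lies in $Y\cap V_{\le u}$, and its $V_u$-component is the
diagonal block of $A$ applied to the $U_u$-component of $x$. Hence
$T_u(X_u)\subseteq Y_u$.
\end{proof}

\begin{lemma}\label{lem:product}
If $S$ is $\mu$-expanding and $T$ is $\nu$-expanding, then $S\otimes T$ is
$\mu\nu$-expanding.
\end{lemma}
\begin{proof}
We have $(S\otimes T)(X)=(S\otimes\id)\bigl((\id\otimes T)(X)\bigr)$. The tensors
$S\otimes\id$ and $\id\otimes T$ are block diagonal, with all blocks equal to $S$ and
to $T$ respectively. Apply Lemma~\ref{lem:leading} to each.
\end{proof}

\subsection{Slope decompositions}

\begin{definition}
A \emph{slope decomposition} of a concise tensor $T$ is a block triangular form
$U=\bigoplus_\mu U_\mu$, $V=\bigoplus_\mu V_\mu$, indexed by finitely many positive
rationals $\mu$ in their usual order, such that each $T_\mu$ is semistable of a format
$(n_\mu,m_\mu)$ with $m_\mu=\mu n_\mu$. The indices are its \emph{slopes}.
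\end{definition}

This is the HN filtration \cite{HdlP02} together with a choice of complements: the
steps of the filtration are the pairs $(U_{\le\mu},V_{\le\mu})$, and its subquotients
are the $T_\mu$. (Our slopes are reciprocal to those of \cite{ALP26}.) Padding with
zeros only adds subquotients of formats $(n,0)$ and $(0,m)$. We will not need the
uniqueness of the filtration.

\begin{proposition}\label{prop:slopes}
Every concise tensor has a slope decomposition. Slope decompositions of $S$ and $T$,
with first dimensions $(n_\mu)$ and $(n'_\nu)$, induce slope decompositions of
$S\oplus T$ and $S\otimes T$ whose first dimensions at slope $\lambda$ are
\[
  n_\lambda+n'_\lambda\qquad\text{and}\qquad\sum_{\mu\nu=\lambda}n_\mu n'_\nu,
\]
respectively. Here an absent slope has dimension $0$.
\end{proposition}
\begin{proof}
For existence, induct on $\dim U$; if $U=0$, take the empty decomposition. Let $\mu$
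be the least value of $\dim T(X)/\dim X$ over $X\ne0$, which is positive by
conciseness. Choose a minimizer $X$ of largest dimension and put $U_\mu=X$ and
$V_\mu=T(X)$. This block is semistable. Every $X'\supsetneq X$ satisfies
\[
  \dim\bigl(T(X')/T(X)\bigr)>\mu\dim(X'/X).
\]
So the induced tensor with slices $U/X\to V/T(X)$ is concise, and it has a slope
decomposition by induction. The same inequality, applied to the first block of that
decomposition, shows that all its slopes exceed $\mu$. Lift it to complements of $X$
and $T(X)$.

For $S\oplus T$, add the blocks of equal slope and use Lemma~\ref{lem:leading}. For
$S\otimes T$, assign the slope $\mu\nu$ to $U_\mu\otimes U'_\nu$ and to
$V_\mu\otimes V'_\nu$. Slices send $U_\mu\otimes U'_\nu$ into
$V_{\le\mu}\otimes V'_{\le\nu}$, in which every summand other than
$V_\mu\otimes V'_\nu$ has slope less than $\mu\nu$. Thus $S\otimes T$ is block
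triangular, and its block at $\lambda$ is itself block diagonal, with blocks
$S_\mu\otimes T_\nu$ for $\mu\nu=\lambda$. This block is $\lambda$-expanding by
Lemmas~\ref{lem:leading} and~\ref{lem:product}, and its two dimensions have ratio
$\lambda$.
\end{proof}

\section{Weighted covers}\label{sec:covers}

For $t>0$, define the \emph{weighted cover number}
\[
  \kappa_t(T)=\min_{X\subseteq U}\bigl(\codim X+t\dim T(X)\bigr),
\]
where $X$ runs over subspaces. In suitable bases, $\codim X$ columns and $\dim T(X)$
rows cover the nonzero entries of all slices. The case $t=1$ is non-commutative rank
\cite{FR04}. For the general link between HN filtrations and minimization problems of
this kind, see \cite{IOS25}.

\begin{lemma}\label{lem:cover}
The number $\kappa_t$ is monotone under restriction. For every slope decomposition of
$T^\circ$,
\[
  \kappa_t(T)=\sum_\mu\min(n_\mu,tm_\mu).
\]
\end{lemma}
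\begin{proof}
Let $S\le T$, with slices of the form $BAC$. Given $X\subseteq U$, the subspace
$X'=C^{-1}(X)$ has $\codim X'\le\codim X$ and $S(X')\subseteq B(T(X))$. Hence
$\kappa_t(S)\le\kappa_t(T)$.

We may therefore assume that $T=T^\circ$. Given $X$, let $d_\mu=\dim X_\mu$ as in
Lemma~\ref{lem:leading}. Since $T_\mu$ is $\mu$-expanding and $0\le d_\mu\le n_\mu$,
\[
  \codim X+t\dim T(X)\ \ge\ \sum_\mu(n_\mu-d_\mu+t\mu d_\mu)
  \ \ge\ \sum_\mu\min(n_\mu,tm_\mu).
\]
By triangularity, $X=\bigoplus_{\mu<1/t}U_\mu$ attains this bound.
\end{proof}

For $\rho\in[0,1]$, choose a slope decomposition of $T^\circ$ and put
\begin{equation}\label{eq:Z}
  Z_\rho(T)=\sum_\mu n_\mu^\rho m_\mu^{1-\rho}
  =\sum_\mu n_\mu\,\mu^{1-\rho}=\sum_\mu m_\mu\,\mu^{-\rho}.
\end{equation}
The next proof uses the standard representation of a Hellinger integral as a mixture
of Bayes risks; see \cite{LV06}.

\begin{theorem}\label{thm:Z}
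The value $Z_\rho(T)$ does not depend on the decomposition, and $Z_\rho$ is a spectral
point with exponents $(\rho,1,1-\rho)$.
\end{theorem}
\begin{proof}
For $0<\rho<1$ and $n,m>0$, splitting the range of integration at $t=n/m$ gives
\begin{equation}\label{eq:scalar}
  \int_0^\infty\min(n,tm)\,t^{\rho-2}\,dt
  =\Bigl(\frac1\rho+\frac1{1-\rho}\Bigr)n^\rho m^{1-\rho}.
\end{equation}
Summing over the blocks and using Lemma~\ref{lem:cover}, we obtain
\[
  Z_\rho(T)=\rho(1-\rho)\int_0^\infty\kappa_t(T)\,t^{\rho-2}\,dt.
\]
So $Z_\rho$ is independent of the decomposition and monotone. Both properties extend
to $\rho\in\{0,1\}$ because the sum \eqref{eq:Z} is continuous in $\rho$.

By monotonicity, it suffices to check additivity and multiplicativity on concise
tensors. There they follow from Proposition~\ref{prop:slopes} and the middle sum in
\eqref{eq:Z}. Finally, $\ang{a,1,1}$, $\ang{1,a,1}$ and $\ang{1,1,a}$ are semistable,
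of formats $(a,1)$, $(a,a)$ and $(1,a)$. Their values are $a^\rho$, $a$ and
$a^{1-\rho}$, which gives the normalization and the exponents.
\end{proof}

\section{Compression over any field}\label{sec:compress}

We first find a single slice of large rank. Over large fields this goes back to
Flanders \cite{Fla62}; see also \cite{FR04}. Constant-factor bounds over all fields
are given by Moshkovitz and Zhu \cite{MZ26}, who also use Schur complements. For our
purposes the following induction is enough.

\begin{lemma}\label{lem:rank}
For every tensor $T$ there are a slice $B$ and a subspace $X\subseteq U$ such that
$\codim X\le2\rk B$ and $\dim T(X)\le2\rk B$.
\end{lemma}
\begin{proof}
Induct on $\dim U$. If $T=0$, take $B=0$ and $X=U$. Otherwise fix a slice $A$ of rank
$a>0$. Each slice $B$ induces a map $\bar B\colon\ker A\to V/\im A$. The induction
hypothesis for the tensor formed by these maps gives a slice $B$ and a subspace
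$X\subseteq\ker A$. With $s=\rk\bar B$, the codimension of $X$ in $U$ and the
dimension of $T(X)$ are both at most $a+2s$. It remains to show that
\[
  \rk B+\rk(A+B)\ge a+2s,
\]
for then one of $B$ and $A+B$ is the required slice.

Choose bases in which
$A=\left(\begin{smallmatrix}I_a&0\\0&0\end{smallmatrix}\right)$. The lower right block
of $B$ is $\bar B$, so it contains an invertible $s\times s$ submatrix $D$. Keep the
first $a$ rows and columns together with those of $D$. Then $B$ and $A+B$ become
\[
  \begin{pmatrix}B_{11}&B_{12}\\B_{21}&D\end{pmatrix}
  \qquad\text{and}\qquad
  \begin{pmatrix}B_{11}+I_a&B_{12}\\B_{21}&D\end{pmatrix}.
\]
Their ranks are $s+\rk G$ and $s+\rk(G+I_a)$, where $G=B_{11}-B_{12}D^{-1}B_{21}$
(and $G=B_{11}$ if $s=0$). Since $\rk G+\rk(G+I_a)\ge a$, we are done.
\end{proof}

The next theorem replaces \cite[Theorem~6.2]{ALP26}, which has better constants but
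assumes that $\F$ is infinite. As in basis shifting \cite{Str88,WZ26}, we consider
each slice modulo the images of the preceding ones.

\begin{theorem}\label{thm:compress}
Let $T$ be semistable of format $(n,m)$, over any field. If $n\le m$, then
$T\ge\ang{1,\lceil n/8\rceil,\lceil m/(8n)\rceil}$. If $m\le n$, then
$T\ge\ang{\lceil n/(8m)\rceil,\lceil m/8\rceil,1}$.
\end{theorem}
\begin{proof}
Suppose first that $\mu=m/n\ge1$. Put $h=\lceil n/8\rceil$ and
$k=\lfloor\mu/2\rfloor+1$.

\emph{Choosing the slices.} We choose slices $A_1,\dots,A_k$ in turn so that $A_l$ has
rank at least $h$ modulo $Y_l=\sum_{i<l}\im A_i$. Note that
$\dim Y_l\le(k-1)n\le m/2$. Apply Lemma~\ref{lem:rank} to the slices taken modulo
$Y_l$. It gives a slice $A_l$, of rank $b$ modulo $Y_l$, and a subspace $X$ for which
\[
  \mu(n-2b)\le\mu\dim X\le\dim T(X)\le m/2+2b.
\]
Hence $m/2\le2b(\mu+1)\le4b\mu$. So $b\ge n/8$, and $b\ge h$ as required. In other
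words, $K_l=A_l^{-1}(Y_l)$ has codimension at least $h$.

\emph{Choosing the vectors.} Identify $U$ with $\F^n$, and draw $x_1,\dots,x_h$
independently and uniformly from $\{0,1\}^n$. A subspace of codimension $c$ contains
at most a $2^{-c}$ fraction of $\{0,1\}^n$, because it projects injectively to some
$n-c$ coordinates (an observation of Odlyzko \cite{Odl88}). Call $l$ \emph{good} if
$x_1,\dots,x_h$ are linearly independent modulo $K_l$. The span of $K_l$ and
$x_1,\dots,x_{j-1}$ has codimension at least $h-j+1$, so each $l$ is good with
probability at least
\[
  \prod_{c=1}^h(1-2^{-c})\ge\frac12\Bigl(1-\sum_{c\ge2}2^{-c}\Bigr)=\frac14.
\]
Fix an outcome with at least $k/4\ge\mu/8$ good indices.

The vectors $A_lx_j$, for $l$ good and $1\le j\le h$, are linearly independent.
Indeed, take a nontrivial relation $\sum_{l,j}c_{lj}A_lx_j=0$, and let $l$ be the
largest index with some $c_{lj}\ne0$. Then $A_l(\sum_jc_{lj}x_j)\in Y_l$, so
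$\sum_jc_{lj}x_j\in K_l$, contradicting the goodness of $l$. Thus
$T\ge\ang{1,h,\lceil\mu/8\rceil}$.

\emph{The case $m\le n$.} Exchanging the first two modes gives the tensor $T'$ with
the transposed slices $V^*\to U^*$. For a subspace $Y\subseteq V^*$, let
$X\subseteq U$ be the annihilator of $T'(Y)$. Then $Y$ annihilates $T(X)$, so
\[
  \tfrac mn\bigl(n-\dim T'(Y)\bigr)\le\dim T(X)\le m-\dim Y.
\]
This says that $\dim T'(Y)\ge\frac nm\dim Y$, so $T'$ is semistable. Apply the first
case to $T'$ and exchange the modes back.
\end{proof}

\section{Main theorem}

Throughout this section, $\theta=(\rho,1-\rho,0)$ with $\rho\in[0,1]$.

\subsection{Exponents on the edge}

The following is \cite[Proposition~8.1]{ALP26}. As there, the main input is an
identity of Sch\"onhage \cite{Sch81}. We write it out, together with Bini's
argument \cite{Bin80} for removing its parameter.

\begin{proposition}\label{prop:edge}
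If $\phi\in\calX$ has $\gamma_2=1$, then $\gamma_1+\gamma_3=1$.
\end{proposition}
\begin{proof}
The restriction $\ang{n,1,n}\ge\ang{1,n,1}$ gives $\gamma_1+\gamma_3\ge1$. For the
converse, let $n\ge3$ and regard tensors as trilinear forms. Let $u$ range over the
$n\times n$ matrices with $\sum_iu_{ij}=0$ for all $j$, and $v$ over those with
$\sum_jv_{ij}=0$ for all $i$. Then
\[
  \sum_{i,j}(x_i+\eps u_{ij})(y_j+\eps v_{ij})(w+\eps^2z_{ij})
  -\Bigl(\sum_ix_i\Bigr)\Bigl(\sum_jy_j\Bigr)w=\eps^2S+O(\eps^3),
\]
where $S=\sum_{i,j}x_iy_jz_{ij}+w\sum_{i,j}u_{ij}v_{ij}$. Each of $u$ and $v$ is
subject to $n$ linear conditions, so the bilinear form $\sum u_{ij}v_{ij}$ has rank at
least $n^2-2n$. Hence $S\ge\ang{n,1,n}\oplus\ang{1,n^2-2n,1}$.

The $N$th tensor power of the left side is a sum of $(n^2+1)^N$ rank-one tensors over
$\F[\eps]$. Its coefficient of $\eps^{2N}$ is $S^{\otimes N}$, and each summand
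contributes at most $(2N+1)^2$ rank-one tensors over $\F$ to this coefficient.
Therefore $\phi(S)^N\le(2N+1)^2(n^2+1)^N$ for all $N$, and
\[
  n^{\gamma_1+\gamma_3}+n^2-2n\le\phi(S)\le n^2+1.
\]
Letting $n\to\infty$ gives $\gamma_1+\gamma_3\le1$.
\end{proof}

\subsection{Identifying the support functional}

The two inequalities below are \cite[Proposition~8.4]{ALP26} and the upper bound of
\cite[Lemma~2]{Dia26}. Since we already know that $Z_\rho$ is a spectral point, they
determine $\zeta^\theta$.

\begin{proposition}\label{prop:upper}
If $\phi\in\calX$ has exponents $(\rho,1,1-\rho)$, then
$\phi\le\zeta^\theta\le Z_\rho$.
\end{proposition}
\begin{proof}
Let $T\ne0$ have format $(n,m)$. Fix any bases, and let $M$ be the inner maximum in
\eqref{eq:supp}. Group the product basis vectors of $U^{\otimes N}$ by type, and
likewise those of $V^{\otimes N}$. This writes $T^{\otimes N}$ as a sum of at most
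$(N+1)^{n+m}$ blocks. A nonzero coefficient in a block is indexed by a sequence of $N$
elements of $\supp T$. If $P$ is the type of this sequence, then the types defining
the block are $P_1$ and $P_2$. So the block has a format $(a,b)$ with
$a\le2^{N\eH(P_1)}$ and $b\le2^{N\eH(P_2)}$, and its value under $\phi$ is at most
$\phi(\ang{a,1,b})=a^\rho b^{1-\rho}\le M^N$. Thus $\phi(T)^N\le(N+1)^{n+m}M^N$ for
all $N$. This gives $\phi(T)\le M$, which proves the first inequality.

For the second, use bases adapted to a slope decomposition of $T^\circ$ and to the
zero padding. Write $Z=Z_\rho(T)$. Give each basis vector of $U_\mu$ the weight
$q_1=\mu^{1-\rho}/Z$, each basis vector of $V_\nu$ the weight $q_2=\nu^{-\rho}/Z$, and
the padding vectors weight $0$. By \eqref{eq:Z}, both $q_1$ and $q_2$ are probability
distributions. Every $(i,j,k)\in\supp T$ joins some $U_\mu$ to some $V_\nu$ with
$\nu\le\mu$, so
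\[
  q_1(i)^\rho q_2(j)^{1-\rho}=(\mu/\nu)^{\rho(1-\rho)}/Z\ge1/Z.
\]
For any distribution $P$ on $\supp T$, Gibbs' inequality now gives
\[
  \rho\eH(P_1)+(1-\rho)\eH(P_2)
  \le\Ex_{(i,j,k)\sim P}\log_2\frac1{q_1(i)^\rho q_2(j)^{1-\rho}}
  \le\log_2Z.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:formula}
We have $\zeta^\theta=Z_\rho$, and Theorems~\ref{thm:A} and~\ref{thm:B} hold.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:Z}, we may take $\phi=Z_\rho$ in Proposition~\ref{prop:upper}.
Both inequalities are then equalities. The bases used for the second one are therefore
optimal, and they do not depend on $\rho$.
\end{proof}

\subsection{Matrix multiplication from tensor powers}

\begin{theorem}\label{thm:extract}
Let $T\ne0$, and suppose that $T^\circ$ has a slope decomposition with $r$ slopes. For
every $N\ge1$ there is a restriction $T^{\otimes N}\ge\ang{E,H,L}$ over $\F$ with
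\[
  E^\rho HL^{1-\rho}\ge\frac{Z_\rho(T)^N}{64\,(N+1)^r}.
\]
\end{theorem}
\begin{proof}
We may assume that $T$ is concise. By Proposition~\ref{prop:slopes}, $T^{\otimes N}$
has a slope decomposition in which every slope is a product of $N$ slopes of $T$.
There are at most $(N+1)^r$ such products. Some diagonal block thus has a format
$(n,m)$ with $n^\rho m^{1-\rho}\ge Z_\rho(T)^N/(N+1)^r$. This block is a semistable
restriction of $T^{\otimes N}$. In either case of Theorem~\ref{thm:compress}, it
restricts to some $\ang{E,H,L}$ with $E^\rho HL^{1-\rho}\ge n^\rho m^{1-\rho}/64$.
\end{proof}

\begin{corollary}\label{cor:unique}
Theorems~\ref{thm:C} and~\ref{thm:D} hold.
\end{corollary}
\begin{proof}
Let $\xi(T)$ be the supremum in Theorem~\ref{thm:C}, and let $\phi\in\calX$ have
exponents $(\rho,1,1-\rho)$. Then
\[
  Z_\rho(T)\le\xi(T)\le\phi(T)\le\zeta^\theta(T)\le Z_\rho(T).
\]
The first inequality is Theorem~\ref{thm:extract} as $N\to\infty$. The second comes
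from applying $\phi$ to $T^{\otimes N}\ge\ang{E,H,L}$, and the last two are
Proposition~\ref{prop:upper}. Taking $\phi=Z_\rho$ proves Theorem~\ref{thm:C}.

A spectral point as in Theorem~\ref{thm:D} has $\gamma_2=1$. By
Lemma~\ref{lem:exponents} and Proposition~\ref{prop:edge}, its exponents are
$(\rho,1,1-\rho)$ for some $\rho\in[0,1]$. The same chain shows that it equals
$\zeta^\theta$.
\end{proof}

\subsection{Asymptotic commutative rank}

The main theorem is now proved, and we close by deducing
\cite[Theorem~8.11]{ALP26}. If $A_1,\dots,A_k$ span the slices of $T$, the
\emph{commutative rank} $\CR(T)$ is the rank of $\sum_lz_lA_l$ over
$\F(z_1,\dots,z_k)$. The computation below is the one behind Chernoff's exponent in
hypothesis testing \cite[\S11.9]{CT06}.

\begin{corollary}\label{cor:acr}
Over every field,
\[
  \lim_{N\to\infty}\CR(T^{\otimes N})^{1/N}
  =\lim_{N\to\infty}\kappa_1(T^{\otimes N})^{1/N}
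  =\min_{\rho\in[0,1]}\zeta^{(\rho,1-\rho,0)}(T).
\]
\end{corollary}
\begin{proof}
A cover by rows and columns bounds the rank, so $\CR\le\kappa_1$. Every slice has rank
at most $\CR$, so Lemma~\ref{lem:rank} gives $\kappa_1\le4\CR$. It therefore suffices
to treat $\kappa_1$, and we may assume that $T$ is concise and nonzero.

Let $\rho\in[0,1]$ minimize $Z_\rho(T)$. Draw $N$ independent slopes, each equal to
$\mu$ with probability $n_\mu\mu^{1-\rho}/Z_\rho(T)$, and let $\lambda$ be their
product. By Proposition~\ref{prop:slopes} and Lemma~\ref{lem:cover},
\[
  \kappa_1(T^{\otimes N})=Z_\rho(T)^N\,\Ex\min(\lambda^{\rho-1},\lambda^\rho).
\]
The expectation is at most $1$. Put
$\delta=\Ex\ln\mu=-\frac{d}{d\rho}\ln Z_\rho(T)$. By minimality, $\delta>0$ forces
$\rho=1$, and $\delta<0$ forces $\rho=0$. In every case
$\min((\rho-1)\delta,\rho\delta)=0$. Since $\frac1N\ln\lambda\to\delta$ in
probability, the expectation is at least $e^{-o(N)}$. Take $N$th roots and use
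Corollary~\ref{cor:formula}.
\end{proof}

\end{document}
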